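# A note on Property G for knots in 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai showed that zero surgery on a knot in $S^3$ preserves its genus. This can fail in other 3–manifolds. We show that, in every closed 3–manifold, its Thurston norm version fails for at most one knot in each nontrivial twist family of linking number zero. We also adapt an argument of Klyachko to show that, in a rational homology sphere, a knot whose genus drops has infinite order, under a condition on two arcs of the dual knot. These results fall short of Ni's conjecture that all null-homotopic knots have Property G.

## 1 Introduction

A basic question about Dehn surgery is how much of a knot survives in the surgered manifold. Gabai [G3] proved that a minimal genus Seifert surface for a knot in $S^3$ caps off to a minimal genus surface in the zero surgery. This theorem, with its version for reducible manifolds, underlies the proofs by Ozsváth and Szabó [OSz] and by Ni [N1] that knot Floer homology detects the genus.

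Ni calls the corresponding property of a null-homologous knot *Property G1*. Together with a statement about fibredness, it makes up *Property G*. He conjectures that null-homotopic knots have Property G [N3], following questions of Gabai and Boileau. Property G is known for knots with irreducible complement in manifolds containing a non-separating sphere [N2]. In rational homology spheres it is known when the 4–genus, in a definite blow-up of $Y\times I$, is smaller than the genus [N3]. The genus one case of the conjecture follows from work of Hom and Lidman [HL] and Ni [N4].

We do not settle the conjecture, and we say nothing about fibredness. We prove two restrictions on the failure of G1.

Let $K$ be a null-homologous knot in a closed, connected, oriented 3–manifold $Y$, with exterior $X$, meridian $\mu$ and longitude $\lambda$. A *Seifert class* is a class $\varphi\in H^1(X;\mathbb Z)$ with $\varphi(\mu)=1$. It extends uniquely over the zero surgery $Y_0(K)$. Writing $\|\cdot\|$ for the Thurston norm, we say that $K$ is *norm-preserving* for $\varphi$ if $K$ is the unknot or
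$$\|\varphi\|_{Y_0(K)}=\|\varphi\|_X-1.$$
For knots of genus at least two in rational homology spheres, this is exactly G1.

A *twisting circle* is a knot $c\subset Y-K$ bounding an embedded disk in $Y$ that meets $K$ algebraically zero times. Surgery on $c$ with slope $1/n$ turns $K$ into a knot $K_n\subset Y$, and $\varphi$ into a Seifert class of $K_n$, which we also call $\varphi$. Here is our main theorem.

**Theorem 1.1.** *Suppose $X$ is irreducible and $c$ is a twisting circle that bounds no disk in $Y-K$. Let $x$ be the norm of $\varphi$ in the exterior of $K\cup c$. For every $n\in\mathbb Z$ with at most one exception, $K_n$ is norm-preserving for $\varphi$ and*
$$\|\varphi\|_{Y_0(K_n)}=x-1.$$

**Corollary 1.2.** *Suppose $Y$ is a rational homology sphere, $X$ is irreducible, $g(K)\ge2$, and $K$ fails G1. Then for every $c$ as above and every $n\ne0$, the knot $K_n$ has G1 and $g(K_n)\ge g(K)$. In particular, $K$ has no cosmetic crossing change.*

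**Remark 1.3.** The exception can occur. Take a knot of winding number one in $S^1\times S^2$ whose exterior is irreducible and whose generating class has norm greater than one. The core of any integral surgery on it is not norm-preserving.

The paper is arranged as follows. Section 2 recalls the results we use. In Section 3 we embed the complement of $c$ in a manifold containing a non-separating sphere. Section 4 proves Theorem 1.1; the use of Gabai's filling theorem on a twisting circle goes back to Scharlemann and Thompson [ST]. Section 5, which can be read on its own, concerns null-homotopic knots.

## 2 Preliminaries

### 2.1 The Thurston norm

The norm $\|\varphi\|_M$ is the least value of $\chi_-$ on oriented surfaces dual to $\varphi$. It is additive under connected sums. It is also additive when an irreducible manifold is cut along incompressible tori [EN, Proposition 3.5].

Capping off inessential boundary circles of a surface does not increase $\chi_-$. Neither does joining two adjacent, oppositely oriented circles on a boundary torus by an annulus. This has two consequences.

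1. If $\varphi$ vanishes on a boundary torus, its norm is attained by a surface missing that torus. So filling the torus cannot increase the norm.
2. The norm of a Seifert class is attained by a surface whose boundary is one longitude. If $K$ bounds no disk, capping it off gives
$$\|\varphi\|_{Y_0(K)}\le\|\varphi\|_X-1. \tag{1}$$

### 2.2 Two theorems on Dehn filling

**Theorem 2.1** (Gabai [G2, Corollary 2.4]). *Let $M$ be a compact, oriented, irreducible 3–manifold whose boundary is a torus. Suppose $\varphi\in H^1(M)$ is nonzero and vanishes on $\partial M$. Then $\|\varphi\|_{M(\alpha)}=\|\varphi\|_M$ for all slopes $\alpha$ except at most one.*

The next result is part of a theorem proved with twisted Heegaard Floer homology.

**Theorem 2.2** (Ni [N2]). *Suppose $Y$ contains a non-separating sphere, and $K\subset Y$ is a null-homologous knot with irreducible exterior. Then $K$ is norm-preserving for every Seifert class.*

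## 3 A construction with non-separating spheres

Keep the hypotheses of Theorem 1.1. Let $X_c$ be the exterior of $K\cup c$, let $P=\partial\mathrm{Nd}(c)$, and let $N$ be the exterior of $c$ in $Y_0(K)$. The class $\varphi$ vanishes on $P$, since the disk bounded by $c$ meets $K$ algebraically zero times.

**Lemma 3.1.** *$X_c$ is irreducible and has incompressible boundary.*

*Proof.* An essential sphere in $X_c$ would bound a ball in $X$ containing $c$. As $c$ is unknotted in $Y$, it would bound a disk in this ball, contrary to hypothesis. An irreducible manifold with a compressible boundary torus is a solid torus, whereas $X_c$ has two boundary components. ∎

**Proposition 3.2.** $\|\varphi\|_N=x-1$.

*Proof.* By Section 2.1, some surface $F\subset X_c$ dual to $\varphi$ has $\partial F=\lambda$ and $\chi_-(F)=x$. No component is a disk, by Lemma 3.1. Capping off $F$ gives $\|\varphi\|_N\le x-1$.

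Let $J\subset S^1\times S^2$ be the closed 2–braid with one half twist. Its exterior $Z$ is the orientable $I$–bundle over the Klein bottle, which is irreducible and has incompressible boundary. The exterior of $c$ in $Y$ is the connected sum of $Y$ and a solid torus. Identify this solid torus with $\mathrm{Nd}(J)$, and put
$$Y'=(Y-\operatorname{int}\mathrm{Nd}(c))\cup_P Z\cong Y\#(S^1\times S^2).$$

The knot $K\subset Y'$ bounds $F$, so it is null-homologous and has the same longitude. Its exterior $X'=X_c\cup_P Z$ is irreducible by Lemma 3.1. The Seifert class $\varphi'$ dual to $F$ restricts to $\varphi$ on $X_c$ and to zero on $Z$. Additivity gives $\|\varphi'\|_{X'}=x$, so Theorem 2.2 gives
$$\|\varphi'\|_{Y'_0(K)}=x-1.$$

Now $Y'_0(K)=N\cup_P Z$. The map $H_2(N)\to H_2(N,\partial N)$ is injective, so every closed surface in $N$ dual to $\varphi$ is homologous to the capped-off $F$. Such a surface is therefore dual to $\varphi'$ in $Y'_0(K)$. Since $\|\varphi\|_N$ is attained by a closed surface, $\|\varphi\|_N\ge x-1$. ∎

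## 4 Proof of the main theorem

*Proof of Theorem 1.1.* Write $N=N_1\#N_2$, where $N_1$ is irreducible with boundary $P$ and $N_2$ is closed. If $\varphi$ vanishes on $N_1$, filling $P$ does not change its norm. Otherwise Theorem 2.1 applies to $N_1$. In either case, Proposition 3.2 shows that
$$\|\varphi\|_{N(\alpha)}=x-1$$
for all slopes $\alpha$ except at most one.

We have $N(1/n)=Y_0(K_n)$, and the exterior $X_n$ of $K_n$ is a filling of $X_c$. Suppose $1/n$ is not the exceptional slope and $K_n$ is not the unknot. Then (1) gives
$$x-1=\|\varphi\|_{Y_0(K_n)}\le\|\varphi\|_{X_n}-1\le x-1.$$
So $K_n$ is norm-preserving. ∎

*Proof of Corollary 1.2.* Since $K$ is not norm-preserving, the exception is $n=0$. For $n\ne0$ we get
$$\|\varphi\|_{Y_0(K_n)}=x-1\ge 2g(K)-2>0.$$
Thus $K_n$ is knotted, $2g(K_n)-1=x\ge2g(K)-1$, and $K_n$ has G1. It therefore cannot be equivalent to $K$. ∎

## 5 Null-homotopic knots

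In this section $Y$ is a rational homology sphere, $X$ is irreducible, and $F$ is a Seifert surface of minimal genus $g\ge1$. Let $M$ be $X$ cut along $F$, and let $\widehat M$ be $Y_0(K)$ cut along the capped-off surface $\widehat F$. The dual knot becomes an arc $\beta$ joining the two components of $\partial\widehat M$, and $M$ is its exterior.

A *witness* is a closed, connected, oriented surface $\widehat S\subset\widehat M$ of genus less than $g$ that is transverse to $\beta$ and non-separating in $Y_0(K)$. Since $H_2(Y_0(K))\cong\mathbb Z$, it separates the two components of $\partial\widehat M$. If there is no witness, then $\widehat M$ is taut after its closed summands are discarded, and $\widehat F$ has minimal genus [G1]. So every knot failing G1 has a witness.

Choose a *minimal* witness, by minimizing first $m=|\widehat S\cap\beta|$ and then the genus. The number $m$ is odd, and $m\ge3$ because $F$ has minimal genus. The surface $S=\widehat S\cap M$ is incompressible, since a compression would give a smaller witness.

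The intersection points $p_1,\dots,p_m$ divide $\beta$, in order, into arcs $\beta_0,\dots,\beta_m$. Let $A_i\subset\partial X$ be the annulus around $\beta_i$. The witness cuts $\widehat M$ into $\widehat M_0$, containing the even arcs, and $\widehat M_1$, containing the odd arcs. Put $M_j=\widehat M_j\cap M$, and let $F_0$ be the copy of $F$ in $\partial M_0$.

**Definition 5.1.** A *bundle* around $\beta_1$ is a product $D\times[0,1]\subset\widehat M_1$, with $D$ a disk, that meets $\widehat S$ in $D\times\{0,1\}$ and meets $\beta$ in vertical arcs. We require that $\beta_1$ is one of these arcs, with $p_1\in D\times0$. We say that $\beta$ is *straight at its initial end* if some bundle satisfies both conditions below.

(a) The surface obtained from $S$ by removing $D\times\{0,1\}$ and adding $\partial D\times[0,1]$ is incompressible in the part of $M_1$ outside the bundle.

(b) No even arc has both endpoints in $D\times0$.

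Reversing $\beta$ gives the definition at the terminal end, using a bundle around $\beta_{m-1}$.

Condition (b) is automatic if all arcs of the bundle run in the same direction.

**Theorem 5.2.** *If $\beta$ is straight at both ends for some minimal witness, then $K$ has infinite order in $\pi_1(Y)$.*

Thus a null-homotopic knot failing G1 must violate (a) or (b), at one end, for every minimal witness. The count in the proof is a form of Klyachko's car motion argument [K]; see also Fenn and Rourke [FR] and Chen [C]. Lackenby [L] used singular surfaces to study non-integral surgeries on null-homotopic knots.

Fix bundles as in Definition 5.1. Write $D^\circ$ for $D$ with the disks around $\beta$ removed.

**Lemma 5.3.** *The surface $T=F_0\cup A_0\cup(D^\circ\times0)$ is $\pi_1$–injective in $M_0$.*

*Proof.* Otherwise the loop theorem gives a compressing disk $E\subset M_0$. Let $q$ be the number of arcs in the bundle, so that $2q<m$. Form $\widehat T$ by filling the $q-1$ punctures of $T$. Form $\Sigma$ by capping $\widehat T$ with $(\partial D\times[0,\varepsilon])\cup(D\times\varepsilon)$. Then $\Sigma$ has genus $g$ and meets $\beta$ in $2q-1<m$ points.

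Let $\ell$ be a loop in $Y_0(K)$ that follows $\beta_0$, crosses the cap once, and closes up through $\widehat M_1$. It meets $\widehat F$ and $\Sigma$ once each, and it misses $E$.

Compress $\Sigma$ along $E$. The component containing the cap meets $\ell$ once, so it is non-separating. By the minimality of $m$, it has genus $g$. Hence $\partial E$ bounds a disk $B\subset\widehat T$. This disk contains a point of $\beta$, because $\partial E$ is essential in $T$.

The sphere $B\cup E$ misses $\ell$, so it separates $Y_0(K)$. As the exterior of $\beta_0$ in $\widehat M_0$ has connected boundary, the sphere bounds a submanifold of that exterior. An even arc starting in $B$ lies in this submanifold and must also end in $B$. This contradicts (b). ∎

**Lemma 5.4.** *Let $0<i<m$, and let $M_j$ be the side containing $A_i$. A loop in $S\cup A_i$ that has nonzero algebraic intersection with the core of $A_i$ is essential in $M_j$.*

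*Proof.* Otherwise, apply the loop theorem relative to the kernel of this intersection number. It gives an embedded disk in $M_j$ whose boundary is non-separating in $S\cup A_i$. Tube $\widehat S$ along $\beta_i$ and compress along this disk. The result is a witness meeting $\beta$ in $m-2$ points. ∎

*Proof of Theorem 5.2.* Suppose $K$ has finite order. Then there is a map of a connected planar surface $Q$ to $X$ that sends one boundary circle to a nonzero power of $\lambda$, disjoint from $F\cup S$. It sends the other $k$ boundary circles, called *vertices*, to meridians. Take $k$ minimal. Since $\partial X$ is incompressible, $k>0$.

Make the map transverse to $F\cup S$, with each vertex meeting each boundary circle of $F\cup S$ once. The preimage of $F\cup S$ consists of circles and $(m+1)k/2$ arcs, called *edges*. No edge is homotopic rel endpoints into $\partial F$ or $\partial S$, since its two vertices could then be cancelled. Cutting $Q$ along the preimage gives *faces*, and cuts the vertices into *corners*.

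An *$(i,i)$–edge* is an edge in $S$ with both ends on the circle around $p_i$. Call a $(1,1)$–edge *short* if it is homotopic rel endpoints into $D^\circ\times0$. Define short $(m,m)$–edges in the same way, using the other bundle.

Keeping $k$ minimal, maximize the number of short edges. By incompressibility we may then remove every circle that bounds a disk in $Q$, without changing any edge. So every disk face has a corner.

**Step 1.** *A disk face whose corners all lie in $A_1$ has a short $(1,1)$–edge.*

By (a) and the normal form theorem for amalgams along $\partial D\times[0,1]$, the space $S\cup(D^\circ\times[0,1])$ is $\pi_1$–injective in $M_1$. Its fundamental group is an HNN extension of $\pi_1(S)$ over $\pi_1(D^\circ)$. The corners of the face represent the stable letter or its inverse. By Britton's lemma, the face has either a short $(1,1)$–edge or a $(2,2)$–edge $e$ homotopic into $D^\circ\times1$.

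Suppose only the latter occurs. Take an arc $\delta$ in the face that is parallel to the union of $e$ and its two adjacent corners, and that ends on the neighbouring edges. Its image is homotopic rel endpoints into $D^\circ\times0$. So we can homotope the map near $\delta$ to surger the preimage of $S$ along $\delta$. This creates a short edge, and the edges it replaces were not short. That contradicts maximality.

The same statement holds for $A_{m-1}$ and $(m,m)$–edges.

**Step 2.** *A count.*

Orient $Q$. Label a corner in $A_i$ by $i$ or $-i$ in $\mathbb Z/2m$, according to whether its vertex runs along $\beta$ forwards or backwards. Along any vertex, the label rises by one at each end of an edge in $S$. The labels in a single face all have the same parity.

Traverse the oriented boundary of a face $f$. On passing along an edge from one corner to the next, define the *drop* to be the old label minus the new one, taken in $\{0,\dots,2m-1\}$. The sum of all drops on $\partial f$ is $2m\,w(f)$, for some integer $w(f)\ge0$.

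An edge in $F$ has drop zero on both sides. For an edge in $S$, let the labels at its ends be $a,a+1$ and $b,b+1$. Its two drops are congruent to $a-b-1$ and $b-a-1$. By parity $a\ne b$, so they add up to $2m-2$. There are $mk/2$ such edges, whence
$$\sum_f w(f)=\frac{(m-1)k}{2}.$$
On the other hand, $\sum_f\chi(f)=1-k+(m+1)k/2$. Therefore
$$\sum_f\bigl(w(f)-\chi(f)\bigr)=-1. \tag{2}$$

**Step 3.** *Redistribution.*

Give each face the charge $w(f)-\chi(f)$. Across each $(1,1)$–edge that is not short, move one unit from the face in $M_1$ to the face in $M_0$. Across each $(m,m)$–edge that is not short, move one unit the other way. We show that every final charge is nonnegative, contradicting (2).

Let $f$ be a face in $M_1$ with $r$ edges of type $(1,1)$. Each leads from label $-1$ to label $1$, so it has drop $2m-2$. Returning from $1$ to $-1$ takes a total drop of at least $2$. Hence $w(f)\ge r$, and the final charge is nonnegative if $f$ is not a disk.

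Suppose $f$ is a disk and $r\ge1$. If $w(f)\ge r+1$, its final charge is again nonnegative. If $w(f)=r$, all its labels lie in $\{-1,0,1\}$, so by parity all its corners lie in $A_1$. By Step 1 it pays at most $r-1$ units, which it can afford. The same reasoning applies to faces in $M_0$ and their $(m,m)$–edges.

It remains to consider a disk face that pays nothing and has $w(f)=0$. All its labels are equal. By Lemma 5.4 the common label is $0$ or $m$, and by symmetry we may take it to be $0$. Its edges then alternate between edges in $F_0$ and $(1,1)$–edges.

If all these $(1,1)$–edges were short, $\partial f$ would give a reduced word in
$$\pi_1(T)=\pi_1(F_0)*_{\langle\lambda\rangle}\pi_1(D^\circ)$$
that is trivial in $\pi_1(M_0)$. This is impossible by Lemma 5.3. So $f$ receives at least one unit, and its final charge is nonnegative. ∎
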